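\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\ljf}{\textsl{LJF}}
\newcommand{\true}{\mathit{true}}
\newcommand{\false}{\mathit{false}}
\newcommand{\wedgep}{\wedge^{\!+}}
\newcommand{\wedgen}{\wedge^{\!-}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\To}{\Rightarrow}
\newcommand{\cs}[2]{\mathsf{case}\;#1\;\{#2\}}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\two}{\mathbf{2}}
\newcommand{\beq}{=_{\beta\eta}}
\newcommand{\halt}{\mathit{stop}}

\begin{document}
\pagestyle{plain}
\title{Focusing, Falsehood, and the Identity of Proofs
in Intuitionistic Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The focused calculus \ljf\ of Liang and Miller proves exactly the
theorems of first-order intuitionistic logic.  We raise this result
from provability to proofs, for the whole logic, including falsehood
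with its $\eta$-law.  For every choice of polarities, \ljf\ proofs
modulo weakening and contraction of phases are in bijection with
natural deductions modulo $\beta\eta$.  If either the existential
quantifier or falsehood has no left occurrence in a sequent, then any
two inequivalent proofs of it are distinguished by a Kripke model.
This extends to quantifiers the completeness theorem of Scherer for
sums and the empty type.  The restriction cannot be removed: with one
left occurrence of each, two inequivalent proofs can agree in every
Kripke model.  The same phenomenon makes identity of proofs
undecidable for a single sequent whose hypotheses have a decidable
consistency problem.
\end{abstract}

\section{Introduction}

A completeness theorem says that a calculus misses no theorem.  Does
the calculus miss any \emph{proof}, and when do two of its derivations
represent the same one?  These questions matter whenever focused
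proofs are read as programs or as the answers of a search.  We answer
them for the calculus \ljf, which Liang and Miller \cite{lm07,lm09}
proved sound and complete for first-order intuitionistic logic.

\subsection{About focusing and falsehood}

Focusing \cite{andreoli} groups inference rules into phases and
removes the choices of order inside a phase.  Redundancy remains
between phases.  A phase that derives a positive formula from the
hypotheses may be performed although its result is never used, or it
may be performed twice.  It is natural to identify proofs that differ
in these two ways.

Falsehood makes such identifications hard to control.  Its $\eta$-law
equates all proofs from inconsistent hypotheses, and this has indirect
effects.  Let $\two$ be $\true\vee\true$.  Suppose that a proof
applies a hypothesis $f:(C\supset\two)\supset\two$ to the two constant
functions and considers the case in which the results differ.  If it
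later assumes $\neg C$, then the two functions become equal and the
case becomes impossible.  Yet no proof of $\false$ is available there.

In propositional logic one can analyze such effects by deciding, for
each atom, whether it is empty.  With quantifiers this fails.  The
hypothesis $\neg\forall x(P(x)\vee\neg P(x))$ is consistent but has no
classical model, so all proofs from it agree in every interpretation
by sets.  We therefore interpret proofs in Kripke models.

\subsection{Results}

This paper has three results.  First, in Section~\ref{separating} we
prove a completeness theorem for Kripke semantics at the level of
proofs.  If $\exists$ or $\false$ has no left occurrence in a sequent,
then two of its deductions that agree in all Kripke models are
$\beta\eta$-equal (Theorem~\ref{kripke}).

Second, in Section~\ref{faithful} we show that for \emph{every}
sequent and \emph{every} choice of polarities, the \ljf\ proofs modulo
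the two identifications above are in bijection with the natural
deductions modulo $\beta\eta$ (Theorem~\ref{bijection}).  The theorem
of Liang and Miller states that one of these sets is empty exactly
when the other is.

Third, in Section~\ref{limits} we refute the two natural further
strengthenings.  Kripke completeness fails for a sequent with one left
occurrence of $\exists$ and one of $\false$ (Theorem~\ref{failure}).
Also, the quotient in Theorem~\ref{bijection} cannot be replaced by an
effective choice of representatives, even for one sequent whose
hypotheses have a decidable consistency problem
(Theorem~\ref{undecidable}).

\subsection{Methodology and related work}

For implication alone, focused proofs with negative atoms correspond
to normal $\lambda$-terms \cite{herbelin}, and Friedman
\cite{friedman} showed that sets distinguish terms that are not
$\beta\eta$-equal.  Mitchell and Moggi \cite{mm} studied Kripke models
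of the typed $\lambda$-calculus.  Their function spaces need not be
full, while ours are.  For binary sums, equality was decided by Ghani
\cite{ghani}, by Altenkirch, Dybjer, Hofmann and Scott \cite{adhs},
and by Lindley \cite{lindley}.  Friedman's theorem was extended to
sums by Dougherty and Subrahmanyam \cite{ds}.  Maximal multi-focusing
gives canonical proofs in fragments of linear logic \cite{cms} and in
classical first-order logic \cite{chm}.

The closest work is that of Scherer \cite{scherer}, which includes the
empty type.  Using focusing and saturation, he proves that
$\beta\eta$-equality in full \emph{propositional} intuitionistic logic
is decidable and coincides with equality in all interpretations by
finite sets.  Our subject is the combination of the empty type with
quantifiers.  It is well known that the $\eta$-law for the empty type
makes equality at least as hard as inconsistency (see, e.g.,
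\cite[Remark~3.4]{ch}).  Theorem~\ref{undecidable} shows that it can
be strictly harder.

We record the outcomes of phases in a \emph{table}, extend the table
until conflicting outcomes are explained by visibly different
arguments, and realize it in a Kripke model.  Several ingredients come
from earlier work.  Phases are described by patterns, following
Zeilberger \cite{zeilberger}.  Lemma~\ref{focus} uses the cut and
identity argument of Simmons \cite{simmons}.  Our two moves are
focused forms of the conversions for redundant and repeated guards
\cite{lindley}.  The matching relation of Section~\ref{tables} descends
from Friedman's proof, and the comparison of conflicting entries
resembles the tableau rules of Brown and Smolka \cite{bs}.  The
auxiliary normal forms of Section~\ref{nofalse} adapt those of
\cite{adhs}.  Replacing $\false$ by a positive atom, as we do in
Section~\ref{faithful}, is a standard device, used in \cite{lm07} to
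embed classical logic.

\section{Deductions and their Kripke Semantics}

We fix a countable first-order signature with infinitely many
constants, which also serve as parameters.  Each predicate symbol has
an arbitrary polarity.  The \emph{positive} formulas are the positive
atoms, $\true$, $\false$, $A\wedgep B$, $A\vee B$ and $\exists xA$.
The \emph{negative} formulas are the negative atoms, $A\wedgen B$,
$A\supset B$ and $\forall xA$.  We write $\neg A$ for $A\supset\false$.

Independently of polarity, each occurrence of a subformula in a
sequent is a \emph{left} or a \emph{right occurrence}.  Hypotheses are
left occurrences, the goal is a right occurrence, and the side changes
exactly when one passes to the antecedent of an implication.

A context lists individual variables $x$ and named hypotheses $a:A$.
Each positive connective has \emph{constructors} $c$:
\[
\star:\true,\qquad (a,b):A\wedgep B,\qquad
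\inj_1a,\ \inj_2b:A\vee B,\qquad (x,a):\exists xA,
\]
and $\false$ has none.  Each negative connective has
\emph{destructors} $d$: an argument $a$ for $\supset$, an argument $x$
for $\forall$, and the projections $\pi_1,\pi_2$ for $\wedgen$.
Natural deductions are the well-typed terms
\[
t,u ::= a \mid c\theta \mid \cs{t}{c\To u_c} \mid \{d\To t_d\}
        \mid t\;(d\theta).
\]
Here $\theta$ substitutes individual terms and deductions for the
variables of $c$ or $d$.  Braces contain one branch for each
constructor or destructor, and bind its variables.  The congruence
$\beq$ is generated by
\begin{align*}
\cs{c\theta}{c\To u_c}&=u_c\theta, &
u[t/z]&=\cs{t}{c\To u[c/z]},\\
\{d\To t_d\}\;(d\theta)&=t_d\theta, &
t&=\{d\To t\;d\},
\end{align*}
with fresh bound variables in the $\eta$-laws on the right.  For
$t:\false$ the positive $\eta$-law equates every $u$ with $\cs{t}{}$.
Both conjunctions are products, so changing their signs replaces
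formulas by isomorphic ones.  We write $\bar 1,\bar 2:\two$ for
$\inj_1\star$ and $\inj_2\star$.

A \emph{Kripke model} consists of a partial order of nodes $w$,
algebras $D_w$ for the function symbols, and sets
$\sem{P(\vec\tau)}_w$ for $\vec\tau$ in $D_w$, all with functorial
transition maps along $w\le w'$.  At each node, $\true$, $\false$,
conjunction, disjunction and $\exists$ denote a singleton, the empty
set, a product, a disjoint union and a disjoint union over $D_w$.  An
element of $\sem{A\supset B}_w$ is a natural family of functions
$\sem A_{w'}\to\sem B_{w'}$ for $w'\ge w$.  An element of
$\sem{\forall xA}_w$ is a natural family of elements of
$\sem{A[\tau/x]}_{w'}$ for $w'\ge w$ and $\tau\in D_{w'}$.  Deductions
denote natural maps, and $\beta\eta$-equal deductions denote the same
map.  This is the usual interpretation in a presheaf category (see
\cite{seely}).

\section{The \ljf\ Calculus and its Moves}
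\label{ljf}

A formula is \emph{stored} if it is negative or a positive atom.  A
\emph{border sequent} $[\Gamma]\lra[R]$ has stored hypotheses and a
goal $R$ that is positive or a negative atom.  These are the sequents
at which \ljf\ selects a focus.

A \emph{pattern} $p$ of a formula decomposes it by constructors until
stored formulas are reached.  A \emph{copattern} $k$ decomposes it by
destructors until its \emph{result}, a positive formula or a negative
atom, is reached:
\[
p ::= a\mid\star\mid(p,p)\mid\inj_ip\mid(x,p),\qquad
k ::= \varepsilon\mid p\;k\mid x\;k\mid\pi_i\;k.
\]
The \emph{shape} of a pattern forgets the names of its variables.  A
formula has finitely many patterns and copatterns up to renaming.
Nested terms define $\cs{t}{p\To u_p}$ and $\{k\To t_k\}$, where a
match against a single hypothesis is a substitution.  By induction on
formulas, the four equations above hold with $p,k$ in place of $c,d$.

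The \ljf\ proofs of border sequents are the following well-typed
terms, in which the \emph{head} $h$ is a negative hypothesis.
\[
\begin{array}{lrcl}
\mbox{proofs} & e &::=& r\mid\cs{q}{p\To e_p}\\
\mbox{leaves} & r &::=& v\ \mbox{ (positive goal)}\ \mid\
                        h\;s\ \mbox{ (negative atomic goal)}\\
\mbox{queries} & q &::=& h\;s\ \mbox{ (positive result)}\\
\mbox{values} & v &::=& a\ \mbox{ (positive atom)}\ \mid\star\mid(v,v)
                        \mid\inj_iv\mid(\tau,v)\mid f\\
\mbox{abstractions}\quad & f &::=& \{k\To e_k\}\ \mbox{ (negative formula)}\\
\mbox{spines} & s &::=& \varepsilon\mid v\;s\mid\tau\;s\mid\pi_i\;s
\end{array}
\]
We call all of these \emph{phrases}.  In terms of the rules of
\cite{lm07}, a value is a right focus and a spine is a left focus.
The value $a$ is the rule $I_r$, and the leaf $h\,s$ ends with $I_l$.
An abstraction is $R_r$ followed by an asynchronous phase, which has
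one premise for each copattern.  A \emph{node} $\cs q{p\To e_p}$ is a
left focus that ends with $R_l$, followed by an asynchronous phase with
one premise for each pattern.  As usual, the order of rules within an
asynchronous phase is disregarded.  All hypotheses, and all types of
queries, are instances of left occurrences in the end sequent.

A proof of an arbitrary sequent is a family of proofs of border
sequents, indexed by the patterns of its hypotheses and the copatterns
of its goal.  By the four equations, its deductions modulo $\beta\eta$
decompose in the same way.  It therefore suffices to prove our
theorems for border sequents.

\begin{lemma}\label{focus}
Every deduction of a border sequent is $\beta\eta$-equal to an \ljf\
proof.
\end{lemma}
\begin{proof}
\emph{Identity.}  Every stored hypothesis equals a value, by induction
on its formula.  For negative $h$ take $\{k\To h\,k\}$, replace $h\,k$
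by $\cs{h\,k}{p\To p}$ when the result is positive, and expand the
variables of $k$ and $p$.  Thus patterns equal values and copatterns
equal spines.

\emph{Cut.}  Let $X$ be a proof, value or spine, and let $v$ be a
value of the stored formula of $a$.  We show that $X[v/a]$ equals a
phrase of the same kind, by induction on that formula and then on $X$.
The only nontrivial case has $a$ as a head.  By the inner induction it
gives $v\,s$, or $\cs{v\,s}{p\To e_p}$, with $s$ and the $e_p$ focused.
Write $v=\{k\To e'_k\}$ and $s=k\theta$.  Then $v\,s\beq e'_k\theta$,
which equals a proof by the outer induction.  In the second situation,
use $\eta$ to move the match to the leaves of that proof.  Each leaf is
a value $p\theta'$, and $e_p\theta'$ equals a proof by the outer
induction.

\emph{Deductions.}  Call a term over a stored context \emph{evaluable}
if it equals a tree of nodes with values at its leaves.  By $\eta$,
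such a tree can be moved out of any position in which its free
variables are not bound.  Hence, by Cut, if $t$ is evaluable and $s$
is a spine, then $t\,s$ equals a proof.  Conversely, if $t\,k$ equals a
proof for all copatterns $k$, then $t$ is evaluable by $\eta$.

We show by induction on $t$ that $t\theta$ is evaluable whenever
$\theta$ substitutes values for all its hypotheses.  Immediate
subterms that are not under a binder may be taken to be values, by
moving their trees outwards.  Variables and constructors then give
values.  A match on a value reduces to an instance of a branch, which
is evaluable by induction.  If $t$ is $\{d\To t_d\}$ or an application,
then $(t\theta)\,k$ equals an evaluable term applied to a spine, so the
two observations apply.  Finally, use Identity for $\theta$ and apply
the result to the empty spine. \qed
\end{proof}

\begin{definition}
The congruence $\approx$ on phrases is generated by two \emph{moves}:
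\begin{align}
\cs q{p\To e}&\approx e,\tag{W}\\
\cs q{\dots,\,p\To \mathcal C[\cs q{p'\To e_{p'}}],\,\dots}
 &\approx\cs q{\dots,\,p\To \mathcal C[e_p],\,\dots}.\tag{C}
\end{align}
In \textup{(W)}, no variable of any $p$ is free in $e$.  In
\textup{(C)}, the context $\mathcal C$ binds no variable of $q$ or $p$,
and $e_p$ is the inner branch of the same shape as $p$, with the
variables of $p$ substituted for its bound variables.
\end{definition}

When $q$ has no patterns, (W) reads $\cs q{}\approx e$.  Adjacent nodes
whose queries are independent can be exchanged: introduce the inner
query outside by (W), and remove its old occurrences by (C).

Both moves are $\beta\eta$-equations.  The first is an instance of
$\eta$.  The second follows by $\beta$ from
\begin{equation}\label{inside}
\cs q{\dots,\,p\To\mathcal C[q],\,\dots}\beq
\cs q{\dots,\,p\To\mathcal C[p],\,\dots},
\end{equation}
which is obtained by applying $\eta$, and then $\beta$, with
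$u=\cs z{\dots,p\To\mathcal C[z],\dots}$.

\section{Tables and Countermodels}
\label{tables}

We now allow \emph{multi-focused} nodes
$\cs{q_1,\dots,q_n}{\vec p\To e_{\vec p}}$ with $n\ge1$, taken up to
permutation of the positions $1,\dots,n$.  Such a node stands for $n$
nested nodes, whose order does not matter modulo $\approx$.

A \emph{table} $W$ is a finite or infinite sequence of items of two
kinds.  A \emph{declaration} introduces a fresh individual variable or
stored hypothesis.  An \emph{entry} $q\mapsto p$ consists of a query
over the earlier items that has no entry yet, and an \emph{answer} $p$,
which is a pattern of its type with fresh variables.  The table is
\emph{consistent} if $\false$ does not follow from its hypotheses,
including those in answers.

A leaf \emph{runs} to itself.  A node runs to $r$ if all its queries
have entries and the branch selected by their answers, with the
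variables of the answers substituted, runs to $r$.

The \emph{components} of a leaf or query are its outermost abstractions
and the hypotheses outside them, including the head.  Its \emph{frame}
is obtained by replacing the components by typed holes.  So the frame
keeps the constructors, projections and individual terms, and it
determines the type.  Two hypotheses are \emph{twins} if they occupy
the same position in answers of the same shape to two different
queries of the same type.

\begin{definition}
Being \emph{apart} in $W$ is the least relation such that:
\begin{enumerate}
\item distinct hypotheses that are not twins are apart, and twins are
apart if their queries are;
\item two leaves, or two queries, are apart if their frames differ or
two corresponding components are apart;
\item abstractions $\{k\To e_k\}$ and $\{k\To e'_k\}$ of one type are
apart if, for some $k$ filled with declared variables of $W$, the
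proofs $e_k$ and $e'_k$ run to leaves that are apart.
\end{enumerate}
The table is \emph{coherent} if any two entries whose queries are not
apart have answers with the same shape and the same individual
variables.
\end{definition}

Runs and apartness persist when a table is extended.

\begin{proposition}\label{model}
Let $W$ be a coherent and consistent table that begins by declaring
$\Gamma$.  If two proofs of $[\Gamma]\lra[R]$ run to leaves that are
apart, then some Kripke model distinguishes them.
\end{proposition}
\begin{proof}
\emph{The model.}  We use the ordinary completeness theorem in the
form given by the Henkin construction \cite[Chapter~2]{tvd}.  A
countable consistent set of sentences is forced at the root of a tree
in which every node has finitely many predecessors.  The domains are
the closed terms of increasing extensions of the language by
constants, and each term denotes itself.  Apply this to the hypotheses
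of $W$, treating its individual variables as constants.

A \emph{clique} is a set of hypotheses, of leaves, or of queries over
$W$, no two members of which (equal or not) are apart.  Interpret an
atom at $w$ by the set of all cliques if $w$ forces it, and by
$\emptyset$ otherwise.  The transition maps are inclusions.

By induction on $A$, the set $\sem A_w$ is nonempty exactly when $w$
forces $A$, and in that case it has a \emph{default} element, preserved
by the transition maps.  For atoms take the empty clique.  For $\vee$
and $\exists$, choose the disjunct or witness at the first node below
$w$ at which the parameters of $A$ exist and $A$ is forced.  For
$\supset$ and $\forall$, return the default of the conclusion or of the
instance.  The other cases are immediate.

An element of a positive formula is uniquely a pattern filled with
individuals and with elements of stored formulas.  An element $m$ of a
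negative formula amounts to a natural assignment of a result
$m\cdot\sigma$ to each copattern $\sigma$ filled in this way at a later
or equal node.

\emph{Matching.}  By induction on the number of connectives of a
formula over $W$, we define when one of its elements \emph{matches} a
phrase.  If the formula is stored, we also define an element $[S]$ at
the root for each nonempty clique $S$ of hypotheses of that formula.
We maintain two properties:
\begin{itemize}
\item[(a)] matching is preserved and reflected by the transition maps;
\item[(b)] phrases matched by the same element are not apart.
\end{itemize}
An element of an atom matches an atomic leaf, $a$ or $h\,s$, if that
leaf belongs to it.  A filled pattern or copattern matches a value or
spine if the constructors, projections and individuals agree and the
corresponding components match.  An element $m$ matches $\{k\To e_k\}$
if $m\cdot[k]$ matches $r$ whenever $k$ is filled with declared
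variables and $e_k$ runs to $r$.  Here $[k]$ interprets each individual
variable by itself and each hypothesis $a$ by $[\{a\}]$.  Property (a)
follows from naturality and the injectivity of the transition maps on
individuals and atoms.  Property (b) holds at atoms by the definition
of clique, and elsewhere by clauses 2 and 3 of apartness.

At a positive atom let $[S]=S$.  At a negative formula, given $\sigma$,
put
\[
Q=\{\,h\,s\mid h\in S\mbox{ and $\sigma$ matches $s$}\,\}.
\]
This is a clique by (b).  The result formula is forced at the node of
$\sigma$, because the formula of $S$ and those of the arguments are.  If
the result is a negative atom, let $[S]\cdot\sigma=Q$.  If it is
positive and no member of $Q$ has an entry, return the default.
Otherwise, by coherence, the answers to members of $Q$ have one shape
and the same individual variables.  Their $j$-th hypotheses form a
clique $S_j$, by clause 1.  Return that shape, filled with those
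individuals and the elements $[S_j]$.  By (a), this assignment is
natural.

\emph{Adequacy.}  Let $\theta$ be a type-preserving map from the free
variables of a phrase $X$ to variables of $W$.  Let $\rho$ be an
environment at the root such that $\rho(x)=\theta(x)$ and each
$\rho(a)$ is $[S]$ for some $S\ni\theta(a)$.  We claim that $\sem X\rho$
matches $X\theta$ if $X$ is a value or spine, and that it matches $r$
if $X$ is a proof and $X\theta$ runs to $r$.

The proof is by induction on $X$.  For an abstraction, extend $\theta$
by the declared variables in $k$ and $\rho$ by $[k]$.  For $h\,s$, the
induction hypothesis puts $(h\,s)\theta$ in the set $Q$ used to compute
$\sem{h\,s}\rho$.  This settles negative atomic leaves.  It also shows
that a query with an entry denotes the shape and individuals of its
answer, with elements $[S_j]$ whose cliques contain the hypotheses of
that answer.  So the interpretation of a node takes the same branch as
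the run, with $\theta$ and $\rho$ extended as required.  The other cases
are immediate.

Now take $\rho(a)=[\{a\}]$ on $\Gamma$.  The two proofs denote elements
that match leaves that are apart.  By (b), these elements differ. \qed
\end{proof}

\section{Separating Focused Proofs}
\label{separating}

\begin{theorem}\label{kripke}
Suppose that a sequent has no left occurrence of $\exists$, or no left
occurrence of $\false$.  Then two deductions of it are
$\beta\eta$-equal if and only if they agree in every Kripke model.
\end{theorem}

By Lemma~\ref{focus} it is enough to separate \ljf\ proofs.
Propositions~\ref{sepA} and~\ref{sepB} below do this in the two cases.
Both use induction on the \emph{weight} of a phrase over a table.  This
is the size of its syntax tree, except that a variable introduced by an
answer to $q$, or bound by a node on $q$, counts as one plus the weight
of $q$.  Thus a step of a run lowers the weight, and the query of a twin
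is lighter than the twin.

\subsection{Sequents without a left existential}

For any finite table $W$, let $=_W$ be the congruence generated by
$\beta\eta$ and the equations $q=p$ for its entries.  Call $W$
\emph{proper} if $\bar1\ne_W\bar2$.  The following facts hold for all
sequents.
\begin{enumerate}
\item[(F1)] If $t,u$ are terms over $W$ and $t=_{W,q\mapsto p}u$ for
every pattern $p$ of $q$, then $t=_Wu$.  Indeed, (\ref{inside}) gives
$\cs q{p\To t}=_W\cs q{p\To u}$.
\item[(F2)] If $e_k=_{W,k}e'_k$ for every $k$, where $W,k$ declares the
variables of $k$, then $\{k\To e_k\}=_W\{k\To e'_k\}$.
\item[(F3)] In an improper table all terms of one type are equal, by a
match on $\bar1=\bar2$.  A proper table is consistent, by $\eta$ for
$\false$.
\item[(F4)] Let $p=_Wp'$ be answers without individual variables.  If
their shapes differ, then $W$ is improper: apply a match sending one
shape to $\bar1$ and the rest to $\bar2$.  If their shapes agree, then
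corresponding hypotheses $a,a'$ satisfy $a=_Wa'$: apply a match that
extracts this position on this shape and returns $a$ on the others.
\end{enumerate}

\begin{proposition}\label{sepA}
If a border sequent has no left occurrence of $\exists$, then any two
of its proofs that are not $\beta\eta$-equal differ in some Kripke
model.
\end{proposition}
\begin{proof}
In the tables below, no answer contains an individual variable.  Let
$X\ne_WX'$ be two hypotheses, abstractions, leaves, queries or proofs
of the same type.  We claim that in some proper finite extension of $W$
they are apart or, if they are proofs, run to leaves that are apart.
Note that $W$ itself is proper, by (F3).  We use induction on the total
weight.

Suppose that one of them is a node on $q$.  If $q$ has no entry, then
by (F1) it can be given one that preserves the inequality.  Replace the
node by the selected branch and use induction.  If they are leaves or
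queries with different frames, they are already apart.  If the frames
agree, two corresponding components are unequal, and induction applies.
If they are abstractions, (F2) gives a $k$ with $e_k\ne_{W,k}e'_k$, and
induction applies.  If they are hypotheses, they are distinct, and so
apart unless they are twins.  The queries of unequal twins are unequal
by (F4), and they are lighter.  This proves the claim.

Apply the claim to the two given proofs, starting from the table that
declares $\Gamma$.  In a proper table, two queries of the same type
whose answers have different shapes are unequal, by (F4).  So the claim
makes them apart in a proper extension.  Queries of different types are
always apart.  Continue, treating every pair of entries at some finite
stage.  The union of these tables is coherent, and it is consistent by
(F3).  Apply Proposition~\ref{model}. \qed
\end{proof}

\subsection{Sequents without a left falsehood}
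\label{nofalse}

The proof of (F4) fails when answers contain individual variables,
since the types of $a$ and $a'$ can then differ.  In the absence of a
left $\false$ we can avoid (F4) by normalizing each query before giving
it an entry.  In this case every query has a pattern.  Moreover, every
table is consistent, because all instances of left occurrences hold
when all atoms are true.

A query $q_i$ of a multi-focused node is \emph{superfluous} if the
branches $e_{\vec p}$ contain no variable of $p_i$ and do not depend on
the choice of $p_i$.  A value, leaf or query is \emph{normal} if, at
each node within it,
\begin{enumerate}
\item the queries are distinct and none is superfluous, and
\item each query contains a variable bound immediately before the node,
by the enclosing copattern or by the patterns of the parent node.
\end{enumerate}
Injective renaming preserves normality.  All tables in this subsection
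have normal queries.

Let $\approx_W$ be generated by the moves and by replacing a node on
$q$ with the branch selected by an entry $q\mapsto p$ of $W$.  By (W)
and (C), for $e$ over $W$,
\begin{equation}\label{glue}
\mbox{if $e\approx_{W,q\mapsto p}e_p$ for all $p$, then }
e\approx_W\cs q{p\To e_p}.
\end{equation}
We define inductively that a property holds \emph{eventually} from
$W$: either it holds of $W$, or there is a normal $q$ without an entry
such that it holds eventually from each $W,q\mapsto p$.

\begin{lemma}\label{normal}
Let $X$ be an \ljf\ phrase over a finite table.  Eventually $X$ is
$\approx_W$-equal to a normal phrase, which is a leaf if $X$ is a proof.
\end{lemma}
\begin{proof}
We use induction on the size of $X$, for all tables.  Equalities persist
in extensions, so components can be treated one after another.  For a
node, normalize its query, give the result an entry if it has none, and
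continue with the selected branch.

For an abstraction, treat each $e_k$ in turn.  Induction over $W,k$ and
(\ref{glue}) give $e_k\approx_WT$ for a tree $T$ of nodes with normal
queries and leaves.  No query of $T$ has an entry in $W$ or occurs twice
on a branch.  Suppose that some query of $T$ contains no variable bound
by $k$ or by a node of $T$.  Give it an entry, considering each possible
answer, and replace every node on it by the selected branch.  On each
branch of $T$ this renames variables injectively to fresh ones.  So $T$
keeps the stated properties and has fewer nodes.  Eventually, every
query of $T$ contains a variable bound by $k$ or by $T$.

It remains to turn such a $T$ into a body that satisfies conditions 1
and 2.  We use induction on its height, for any list of variables in the
role of $k$.  A leaf needs no change.  Otherwise, let $\vec q$ list the
distinct queries of $T$ that contain no variable bound by $T$.  By (W)
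and (C), $T\approx\cs{\vec q}{\vec p\To T_{\vec p}}$, where $T_{\vec p}$
replaces the nodes on $\vec q$ by their selected branches.  The renaming
is again injective on each branch.  Each $T_{\vec p}$ has smaller
height, and each of its queries contains a variable bound by $\vec p$ or
by $T_{\vec p}$.  Transform the $T_{\vec p}$ by induction.  Then delete
superfluous members of $\vec q$ one at a time, by (W).  This preserves
condition 2, since the deleted variables do not occur.  If all of
$\vec q$ is deleted, condition 2 shows that the remaining branch is a
leaf. \qed
\end{proof}

\begin{lemma}\label{apart}
Distinct normal leaves, queries, abstractions or hypotheses of one type
over a finite table are apart in some finite extension of it.
\end{lemma}
\begin{proof}
We use induction on weight.  Twins have distinct normal queries.
Distinct leaves or queries differ in frame or in a component.  For
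abstractions, choose $k$ with $e_k\ne e'_k$ and declare its variables
afresh.  It suffices to run these bodies to distinct normal leaves.

We maintain two distinct proofs $e,e'$ whose sets $Q,Q'$ of root queries
have no entries, the set being empty for a leaf.  Initially this holds
by condition 2.  If $Q\cup Q'$ is nonempty, fix fresh names for all
patterns of its members.  Each choice $\sigma$ of answers for $Q\cup Q'$
selects branches $e_\sigma$ and $e'_\sigma$, where a leaf selects
itself.  Suppose that $e_\sigma=e'_\sigma$ for all $\sigma$.  Then a
query in only one of $Q,Q'$ would be superfluous.  So $Q=Q'$, and
$e=e'$, a contradiction.  Hence we can add entries $\sigma$ with
$e_\sigma\ne e'_\sigma$.  The new root queries contain variables just
introduced, so they have no entries.  This process ends at distinct
leaves.  They are normal because the renamings are injective. \qed
\end{proof}

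\begin{proposition}\label{sepB}
If a border sequent has no left occurrence of $\false$, then any two of
its proofs $e\not\approx e'$ differ in some Kripke model.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{normal} to $e$ and then to $e'$, starting from
$\Gamma$.  By (\ref{glue}), $e\approx T$ and $e'\approx T'$ for trees
with the same nodes and with normal leaves.  Some branch has distinct
leaves in $T$ and $T'$, and this branch is a table in which the trees
run to those leaves.  By Lemma~\ref{apart}, extend it so that the leaves
are apart.  Continue so that the queries of any two entries are apart at
some stage.  The union is coherent and consistent, so
Proposition~\ref{model} distinguishes $T$ from $T'$. \qed
\end{proof}

Since moves are $\beta\eta$-equations, this completes the proof of
Theorem~\ref{kripke}.

\section{Identity of Proofs in the Whole Logic}
\label{faithful}

\begin{theorem}\label{bijection}
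For every first-order sequent and every choice of polarities, reading
\ljf\ proofs as natural deductions induces a bijection
\[
\{\mbox{\ljf\ proofs}\}/{\approx}\ \ \cong\ \
\{\mbox{natural deductions}\}/{\beq}.
\]
\end{theorem}
\begin{proof}
The map is well defined, and it is onto by Lemma~\ref{focus}.  For
sequents without $\false$ it is injective by Proposition~\ref{sepB}.  We
reduce the general case to this one.

\emph{Lifting and pruning.}  Let $\phi$ be a new positive atom, and let
$A^\phi$ replace $\false$ by $\phi$ in $A$.  A hypothesis is
\emph{guarded} if its formula has the form $\forall\vec x(\phi\supset B)$
and does not contain $\false$.  A \emph{lift} of a deduction of
$[\Gamma]\lra[R]$ replaces $\false$ by $\phi$ and each subterm $\cs t{}$
by some $g\,\vec\tau\,t$ of the right type, where $g$ is guarded.  It is
a deduction of $[\Gamma^\phi,G]\lra[R^\phi]$ for a list $G$ of new
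guarded hypotheses.  Every deduction has a lift, and lifts are closed
under substitution.

Call a branch of a node or abstraction \emph{dead} if it binds a
hypothesis of type $\phi$, and \emph{live} otherwise.  The live patterns
and copatterns of $A^\phi$ are exactly those of $A$.  To \emph{prune} an
\ljf\ proof of $[\Gamma^\phi,G]\lra[R^\phi]$, delete its dead branches
and restore $\false$.  The only values of $\phi$ are hypotheses, because
$\phi$ is a positive atom.  So guarded hypotheses are used only inside
dead branches, and pruning gives a proof of $[\Gamma]\lra[R]$.

Pruning sends a move to a move, or to an identity if the change lies in
a dead branch.  For a deduction $t$ of $[\Gamma^\phi,G]\lra[R^\phi]$,
let $\Phi(t)$ be the $\approx$-class of the pruning of any \ljf\ proof
equal to $t$.  By the case without $\false$, this is well defined and
invariant under $\beta\eta$.  It does not change when $G$ is enlarged.

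\emph{Replacement.}  We claim that
$\Phi(\mathcal C[u])=\Phi(\mathcal C[u'])$ whenever some term $t_0:\phi$
exists in the context of the hole.  Let $\vec x$ and $\vec a:\vec A$ be
the variables that $\mathcal C$ binds at the hole, and let $B$ be the
type of $u$ and $u'$.  Take a new guarded hypothesis
\[
g:\forall\vec x(\phi\supset A_1\supset\cdots\supset A_n\supset B)
\]
and an \ljf\ proof $e$ equal to $\mathcal C[g\,\vec x\,t_0\,\vec a]$.
Substituting $\lambda\vec x\,z\,\vec a.\,u$ or
$\lambda\vec x\,z\,\vec a.\,u'$ for $g$ in $e$ gives terms equal to
$\mathcal C[u]$ and $\mathcal C[u']$.  These substitutions affect only
dead branches.  Apply Lemma~\ref{focus} to each maximal dead branch.  We
obtain two \ljf\ proofs with the same pruning, which proves the claim.

It follows that all lifts of a deduction have the same value of $\Phi$,
since they can be changed into one another one subterm $g\,\vec\tau\,t$
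at a time.  This value is invariant under $\beta\eta$.  For the
$\eta$-law of $\false$, this is the claim again.  For any other
equation, lift its constituent terms and the surrounding context.  The
two sides then have lifts related by the same equation.

\emph{Focused proofs.}  It remains to show that this value, for an \ljf\
proof $e$, is the class of $e$.  We show by induction that a lift of a
phrase equals a phrase that prunes to it.  A lift of $\cs q{p\To e_p}$
has the form $M[q'/z]$, where $q'$ lifts $q$ and $M$ is the lifted match
on $z$.  By $\eta$ it equals $\cs{q'}{p\To M[p/z]}$, where $p$ now ranges
over both live and dead patterns.  For live $p$, the term $M[p/z]$
reduces to a lift of $e_p$.  Use induction on these branches and on
$q'$, and use Lemma~\ref{focus} on the dead branches.  Abstractions are
treated in the same way with the negative $\eta$-law, and the remaining
cases are immediate.  Hence $e\beq e'$ implies $e\approx e'$. \qed
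\end{proof}

\begin{corollary}
For any two polarizations of the atoms and conjunctions of a sequent,
the \ljf\ proofs modulo $\approx$ are in bijection.  Under either
hypothesis of Theorem~\ref{kripke}, two \ljf\ proofs are related by
moves exactly when they agree in every Kripke model.
\end{corollary}

\section{Existentials together with Falsehood}
\label{limits}

Two individual variables may be introduced by queries that become equal
only under a later hypothesis.  In a Kripke model the two variables then
denote the same individual.  The moves cannot identify them in the
formulas of hypotheses that have already been bound.  We exploit this
twice.  By Theorem~\ref{bijection} we may take all atoms and conjunctions
to be positive.  Both examples use
\[
f:(C\supset\two)\supset\exists z\,\true,\qquad
q_1=f\,\{c\To\bar1\},\qquad q_2=f\,\{c\To\bar2\}.
\]
We abbreviate nested pairs by tuples, and we write $\mathcal E[v]$ for
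\[
\cs{q_1}{(x,\star)\To\cs{q_2}{(y,\star)\To v}}.
\]

\begin{theorem}\label{failure}
The sequent
\[
[f]\lra[\,\exists x\exists y\,(M(x)\supset\neg(M(y)\vee C)\supset\two)\,]
\]
has one left occurrence of $\exists$ and one of $\false$.  Its proofs
$e_i=\mathcal E[(x,y,\{a\,g\To\bar\imath\})]$, for $i=1,2$, agree in
every Kripke model but are not $\beta\eta$-equal.
\end{theorem}
\begin{proof}
Suppose that at some node there are arguments $a$ and $g$ for the inner
abstraction.  By $g$, the atom $C$ is empty from that node on.  So the
two arguments of $f$ are equal there, and $x$ and $y$ denote the same
individual.  Then $g(\inj_1a)$ is an element of the empty set.  Hence no
such arguments exist, and $e_1$ and $e_2$ agree.

The \emph{path} of a proof of this sequent starts at the root and
follows the only branch of each node to a leaf
$(\tau,\tau',\{a\,g\To e\})$.  It then continues in the same way in $e$.
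It ends at $\bar1$ or $\bar2$, its \emph{outcome}, unless it meets a
query with head $g$, which has no branch.

Every proof equivalent to $e_1$ has an outcome.  To see this, take a
one-node model in which $C$ is inhabited and $f$ distinguishes the two
constant functions.  There $e_1$ has two different witnesses, so $\tau$
and $\tau'$ are different terms.  Therefore $f$, $M(\tau)$ and
$\neg(M(\tau')\vee C)$ are consistent.  These are all the hypotheses on
the path, so it meets no query with head $g$.

A move between two proofs that both have outcomes preserves the outcome.
It either changes a query internally, or inserts or removes a node on
the path and substitutes variables.  Since $e_1$ and $e_2$ have different
outcomes, $e_1\not\approx e_2$.  Apply Theorem~\ref{bijection}. \qed
\end{proof}

\begin{theorem}\label{undecidable}
There is a single sequent $\mathcal S$ such that
\begin{enumerate}
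\item consistency is decidable for finite sets of instances of left
occurrences in $\mathcal S$, but
\item $\beta\eta$-equality of \ljf\ proofs of $\mathcal S$ is
undecidable.
\end{enumerate}
No recursively enumerable set of \ljf\ proofs of $\mathcal S$ contains
exactly one proof from each class.
\end{theorem}
\begin{proof}
Present a universal two-counter machine \cite{minsky} by finitely many
rules $\ell\to\ell'$, applied at the root of terms that consist of a
state symbol and two counters.  The rules use the variables $m,n$.  By
doubling states, arrange that each state is \emph{even} or \emph{odd} and
that every rule changes parity.  Call a term odd if its head is an odd
state.  We may assume that there is a fixed closed configuration $\halt$
such that it is undecidable whether a closed configuration $\kappa$
reaches $\halt$.  Put
\begin{align*}
L_0(x)&=\forall m\forall n\Bigl(M(x)\wedge
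 \bigwedge\nolimits_{\ell\to\ell',\ \ell\text{ even}}
 \neg(A(x,\ell)\wedge B(x,\ell'))\Bigr),\\
L_1(y)&=\forall m\forall n\Bigl(\neg M(y)\wedge
 \bigwedge\nolimits_{\ell\to\ell',\ \ell\text{ odd}}
 \neg(A(y,\ell)\wedge B(y,\ell'))\Bigr).
\end{align*}
The sequent $\mathcal S$ has the hypotheses $f$ and
$h:\forall z\forall u(A(z,u)\vee B(z,u))$, and the goal
\[
\exists x\exists y\exists u\,\bigl(L_0(x)\wedge L_1(y)\wedge\neg B(x,u)
\wedge\neg A(x,\halt)\wedge\neg C\supset\two\bigr).
\]
Let $e_i^\kappa=\mathcal E[(x,y,\kappa,\{k\To\bar\imath\})]$, where $k$
is the only copattern.  For part 2 we show that
$e_1^\kappa\beq e_2^\kappa$ exactly when $\kappa$ reaches $\halt$.

Suppose that $\kappa=\kappa_0\to\cdots\to\kappa_N=\halt$.  Consider any
table that has entries for $q_1$ and $q_2$, then declares $k$, and then
has entries for all $h\,x\,\kappa_j$ and $h\,y\,\kappa_j$.  By (F1)--(F3)
it suffices to show that each such table $W$ is improper.  The
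hypothesis $\neg C$ gives $q_1=_Wq_2$, so $(x,\star)=_W(y,\star)$.
Substitute both sides for $a$ in
\[
\cs a{(z,\star)\To\cs{h\,z\,\kappa_j}{\inj_ib\To\bar\imath}}.
\]
This shows that $W$ is improper if $h\,x\,\kappa_j$ and $h\,y\,\kappa_j$
select different disjuncts.  So suppose that they select the same
disjunct for every $j$.  If it is $B$ at $\kappa_0$, or $A$ at
$\kappa_N$, then $W$ is inconsistent.  Otherwise it is $A$ at some
$\kappa_j$ and $B$ at $\kappa_{j+1}$, which contradicts $L_0(x)$ or
$L_1(y)$.

Conversely, suppose that the set $U$ of closed configurations reachable
from $\kappa$ omits $\halt$.  Define paths as in Theorem~\ref{failure}.
The only queries with two patterns have the form $h\,\tau_1\,\tau_2$, and
there the path takes the branch for $A$ exactly when $\tau_2\in U$.  This
choice is invariant under substitution of variables for variables.  So a
move between proofs with outcomes again preserves the outcome.

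Take a one-node term model in which $C$ is inhabited,
$A(\tau_1,\tau_2)$ is inhabited exactly when $\tau_2\in U$, and $B$ is
inhabited in the other cases.  Let $f$ take as values two constants that
do not occur in $U$, and let it distinguish the two constant functions.
In this model the interpretation of a proof follows its path to the first
leaf.  For a proof equivalent to $e_1^\kappa$, the witnesses at this leaf
are therefore $\tau,\tau',\kappa$ with $\tau\ne\tau'$.

Now take the classical structure on all terms, with $A$ and $B$ as
before, $C$ false, and $M$ true of $\tau$ alone.  It satisfies $f$, $h$
and the hypotheses bound by $k$.  The path always takes a true disjunct,
so the structure satisfies every hypothesis on the path.  Hence the path
meets no query of type $\false$, and it has an outcome.  As before,
$e_1^\kappa\not\approx e_2^\kappa$, and Theorem~\ref{bijection} applies.

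For part 1, let $\Theta$ be a finite set of instances, and discard the
provable formulas $\exists z\,\true$ and the formula of $f$.  The rest are
universal.  By the theorems of Herbrand and Glivenko, $\Theta$ is
consistent exactly when it has a classical term model.  Say that $\tau$
has \emph{kind} $i$ if $\Theta$ contains $L_i(\tau)$, possibly with its
first quantifier instantiated.  If some term has both kinds, then
$\Theta$ is inconsistent because of $M$.

Otherwise, let $F$ consist of the atoms in the quantifier-free members of
$\Theta$ and the atoms $M(\tau)$ for terms that have a kind, closed under
exchanging $A$ and $B$.  Check whether some truth assignment to $F$
satisfies the quantifier-free members and those instances of conjuncts of
the universal members whose atoms all lie in $F$.  This is a finite check,
and it is necessary.  It is also sufficient.  Outside $F$, let
$A(\tau,\tau')$ mean that $\tau'$ is odd when $\tau$ has kind $0$, and
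that $\tau'$ is not odd otherwise, and let $B$ be the complement of $A$.
The remaining instances of $h$ then hold.  Each remaining instance of
$\neg(A(\tau,\ell)\wedge B(\tau,\ell'))$ has an atom outside $F$, and that
atom is false.

Finally, $\beta\eta$-equality is recursively enumerable.  An enumerable
set of unique representatives would decide it, since one could search for
the representatives of two proofs and compare them. \qed
\end{proof}

\section{Conclusion and Future Work}

For any polarities, \ljf\ represents every natural deduction of
first-order intuitionistic logic, and weakening and contraction of phases
account for all of its redundancy.  Kripke models give the same identity
of proofs unless both $\exists$ and $\false$ occur on the left.  When both
do, Kripke equality can be strictly coarser, and identity of proofs can be
harder than consistency.

Two questions remain open here.  We have not axiomatized Kripke equality
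for sequents with both left occurrences.  Theorem~\ref{failure} suggests
adding a rule that identifies individual variables after hypotheses about
them have been made.  We also do not know whether, in the absence of a left
$\exists$, identity of proofs is decidable whenever consistency of the
instances of left occurrences is.

\begin{thebibliography}{99}

\bibitem{adhs} T.~Altenkirch, P.~Dybjer, M.~Hofmann, and P.~Scott.
Normalization by evaluation for typed lambda calculus with coproducts.
In \emph{LICS}, 2001.

\bibitem{andreoli} J.-M. Andreoli.
Logic programming with focusing proofs in linear logic.
\emph{J. Logic Comput.}, 2(3), 1992.

\bibitem{bs} C.~E. Brown and G.~Smolka.
Analytic tableaux for simple type theory and its first-order fragment.
\emph{Log. Methods Comput. Sci.}, 6(2), 2010.

\bibitem{ch} E.~Cavallo and J.~H\"ofer.
Univalence without function extensionality. arXiv:2605.00812, 2026.

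\bibitem{chm} K.~Chaudhuri, S.~Hetzl, and D.~Miller.
A multi-focused proof system isomorphic to expansion proofs.
\emph{J. Logic Comput.}, 26(2), 2016.

\bibitem{cms} K.~Chaudhuri, D.~Miller, and A.~Saurin.
Canonical sequent proofs via multi-focusing. In \emph{IFIP TCS}, 2008.

\bibitem{ds} D.~Dougherty and R.~Subrahmanyam.
Equality between functionals in the presence of coproducts.
\emph{Inform. and Comput.}, 157, 2000.

\bibitem{friedman} H.~Friedman. Equality between functionals.
In \emph{Logic Colloquium}, LNM 453. Springer, 1975.

\bibitem{ghani} N.~Ghani. $\beta\eta$-equality for coproducts.
In \emph{TLCA}, 1995.

\bibitem{herbelin} H.~Herbelin. \emph{S\'equents qu'on calcule}.
PhD thesis, Universit\'e Paris 7, 1995.

\bibitem{lm07} C.~Liang and D.~Miller.
Focusing and polarization in intuitionistic logic.
In \emph{CSL}, 2007. arXiv:0708.2252.

\bibitem{lm09} C.~Liang and D.~Miller.
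Focusing and polarization in linear, intuitionistic, and classical logics.
\emph{Theoret. Comput. Sci.}, 410(46), 2009.

\bibitem{lindley} S.~Lindley. Extensional rewriting with sums.
In \emph{TLCA}, 2007.

\bibitem{minsky} M.~Minsky.
\emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{mm} J.~C. Mitchell and E.~Moggi.
Kripke-style models for typed lambda calculus.
\emph{Ann. Pure Appl. Logic}, 51, 1991.

\bibitem{scherer} G.~Scherer.
Deciding equivalence with sums and the empty type.
In \emph{POPL}, 2017. arXiv:1610.01213.

\bibitem{seely} R.~A.~G. Seely.
Locally cartesian closed categories and type theory.
\emph{Math. Proc. Cambridge Philos. Soc.}, 95, 1984.

\bibitem{simmons} R.~J. Simmons. Structural focalization.
\emph{ACM Trans. Comput. Log.}, 15(3), 2014. arXiv:1109.6273.

\bibitem{tvd} A.~S. Troelstra and D.~van Dalen.
\emph{Constructivism in Mathematics}, volume~1. North-Holland, 1988.

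\bibitem{zeilberger} N.~Zeilberger.
Focusing and higher-order abstract syntax. In \emph{POPL}, 2008.

\end{thebibliography}
\end{document}
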